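\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hot}{\mathbin{\hat{\otimes}}_k}

\begin{document}

\title[The non-Archimedean Montel theorem]{A short proof of the non-Archimedean Montel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
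We give an elementary proof of a theorem of Rodr\'iguez V\'azquez: a sequence of analytic maps from a $\sigma$-compact boundaryless Berkovich space to an affinoid space has a subsequence with a continuous pointwise limit.
The subsequence is selected by nearly minimizing a determinant, and Cramer's rule then gives both convergence and continuity.
The proof involves no base change and no parameter space of maps, and it does not use the sequential compactness of Berkovich spaces.
A separate short argument shows that the limit becomes analytic on the whole source after one extension of the base field.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Montel \cite{Montel}, a uniformly bounded sequence of holomorphic functions on a complex domain has a locally uniformly convergent subsequence.
One way to see this is to expand the functions in power series.
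By Cauchy's estimates, on a smaller polydisk only finitely many coefficients matter up to a small error, and the Bolzano--Weierstrass theorem takes care of these.

The purpose of this note is to carry out the same two steps over a complete, nontrivially valued non-Archimedean field $k$.
The difficulty lies in the second step, since $k$ need not be locally compact.

\medskip

An early non-Archimedean version of Montel's theorem is due to Hsia \cite{Hs}. Its conclusion is equicontinuity, which does not produce convergent subsequences.
These appear when one works with the analytic spaces of Berkovich \cite{Berk,Berk2}.
Favre, Kiwi and Trucco \cite[Theorem 2.1]{FKT} obtained subsequences with a continuous pointwise limit for maps from a basic open subset of the projective line to an affinoid domain of the line.
Rodr\'iguez V\'azquez extended this to all dimensions. The following is the main theorem of her paper \cite{RV}, where it is stated for a strictly affinoid target.

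\begin{thmx}\label{thm a}
Let $k$ be a complete, nontrivially valued non-Archimedean field. Suppose that $X$ is a good, reduced, $\sigma$-compact $k$-analytic space without boundary, and that $Y$ is a $k$-affinoid space.

Then any sequence of analytic maps $f_n\colon X\to Y$ has a subsequence that converges pointwise to a continuous map $X\to Y$.
\end{thmx}

The proof in \cite{RV} is the only one we know of.
It passes to an algebraically closed field, reduces to maps between polydisks by means of distinguished presentations, and regards such maps as points of an infinite dimensional polydisk.
It then draws on two theorems of Poineau \cite{Poineau}.
The descent of points to subfields of countable type serves to prove that this polydisk is Fr\'echet--Urysohn, which gives the subsequence.
The universality of points over an algebraically closed field serves to construct the limit map and to prove that it is continuous.
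Already in dimension one, \cite{FKT} relies on the sequential compactness of polydisks of every dimension \cite{Favre,Poineau}.

\smallskip

Our proof uses none of these tools.
Beyond the basic definitions, the only result of analytic geometry that it needs is the textbook fact that the norm of a reduced affinoid algebra is equivalent to the supremum norm.
The sequential compactness of affinoid spaces comes out as a consequence, see Remark \ref{rem seq}.

\medskip

The idea is visible for a sequence of constants $a_n\in k$ with $|a_n|\le 1$.
Choose an infinite set of indices $S$ for which the diameter of $\{a_n : n\in S\}$ is nearly as small as possible.
No further extraction can shrink this set appreciably. Hence $|a-a_n|$ is nearly independent of $n$ for large $n\in S$, and this holds for all $a\in k$ at once.
Now $|a_n-a_m|$ is the absolute value of the determinant of the vectors $(1,a_n)$ and $(1,a_m)$.
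For a bounded sequence $v_n$ in $k^d$, we accordingly replace the diameter by the supremum of the $d\times d$ determinants.
We obtain a subsequence along which $p(v_n)$ converges for \emph{every} ultrametric seminorm $p$, with a limit that is continuous in $p$ (Proposition \ref{prop linear}).
This is our substitute for the Bolzano--Weierstrass theorem. Theorem \ref{thm a} follows by applying it to vectors of Taylor coefficients.

\smallskip

Some of the ingredients are classical.
Passing from maps to their coefficients is also the starting point in \cite{FKT,RV}.
Our Cauchy estimate expresses the complete continuity of restriction maps, familiar from Kiehl's finiteness theorem \cite{Kiehl}.
Combining a maximal determinant with Cramer's rule is the usual proof of Auerbach's lemma \cite[Proposition 1.c.3]{LT}, and the finite approximation that it yields is close to Katsaras' theorem on compactoid sets \cite[\S 3.8]{PS}.
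What we add is the minimization over subsequences.

\medskip

The second theorem of \cite{RV} describes the limit maps: when $k$ is algebraically closed and $X$ is strictly analytic, they locally become analytic after a base change.
The same Cauchy estimate gives a short proof of this result too, in a global form.
We write $\pi_{K/k}\colon X_K\to X$ for the base change map and $\sigma_{K/k}$ for its canonical section, whose definition is recalled in \S\ref{sec ultrapowers}.

\begin{thmx}\label{thm b}
Let $k$ and $Y$ be as in Theorem \ref{thm a}, and let $X$ be a good, reduced $k$-analytic space without boundary.
Suppose that $f\colon X\to Y$ is the pointwise limit of a sequence of analytic maps $f_n$.

Then there are a complete extension $K/k$, for which $\sigma_{K/k}$ is defined on all of $X$, and a $K$-analytic map $F\colon X_K\to Y_K$ such that
\[
f=\pi_{K/k}\circ F\circ\sigma_{K/k}.
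\]
\end{thmx}

We take for $K$ an ultrapower of $k$, and embed a tensor product isometrically in an ultrapower, following Ben Yaacov \cite{BY}.
Viewing a sequence of maps as a single map over such a field is a known device in the study of degenerations, see for instance \cite{FG}.

\medskip

Section \ref{sec facts} fixes the terminology and contains the Cauchy estimate.
Section \ref{sec linear} deals with sequences of vectors, and Theorem \ref{thm a} is deduced in Section \ref{sec montel}.
Section \ref{sec limits}, which is not needed for Theorem \ref{thm a}, contains the proof of Theorem \ref{thm b}.

\section{Background on analytic spaces}\label{sec facts}

The field $k$ is complete, non-Archimedean and nontrivially valued, and $k^\circ=\{a\in k : |a|\le 1\}$.
All norms and seminorms on $k$-vector spaces are ultrametric: they satisfy $p(av)=|a|\,p(v)$ and $p(v+w)\le\max\{p(v),p(w)\}$.

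\subsection{Affinoid spaces}
For $r\in\R_{>0}^N$, let $k\{r^{-1}T\}$ be the algebra of series $\sum_{I\in\N^N}c_IT^I$ with $|c_I|r^I\to0$, normed by $\max_I|c_I|r^I$.
A $k$-affinoid algebra $\cA$ is a Banach algebra admitting an admissible epimorphism $k\{r^{-1}T\}\to\cA$, that is, a surjection whose quotient norm is equivalent to the norm of $\cA$.

The points of the affinoid space $\cM(\cA)$ are the multiplicative seminorms $g\mapsto|g(x)|$ on $\cA$ with $|1(x)|=1$ and $|g(x)|\le\|g\|$.
It carries the topology of pointwise convergence of seminorms, which is Hausdorff.
We shall use the following standard fact.

\begin{theorem}[{\cite[Theorem 1.3.1 and Proposition 2.1.4]{Berk}}]\label{thm sup}
For every reduced $k$-affinoid algebra $\cA$ there is a constant $C$ such that $\|g\|\le C\sup_{x\in\cM(\cA)}|g(x)|$ for all $g\in\cA$.
\end{theorem}

\subsection{Boundaryless spaces and Cauchy estimates}
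To say that a $k$-analytic space $X$ is good and boundaryless means that each $x\in X$ has an affinoid neighbourhood $\cM(\cA)$ with an admissible epimorphism
\begin{equation}\label{eq chart}
k\{r^{-1}T\}\to\cA\quad\text{such that}\quad |T_j(x)|<r_j\ \text{ for all } j,
\end{equation}
see \cite[\S 2.5 and \S 3.1]{Berk}. If $X$ is reduced, so is $\cA$ \cite[\S 2.2]{Berk2}.

\begin{lemma}\label{lem cauchy}
Let $X$ be good, reduced and boundaryless, and let $x\in X$.
There are an affinoid neighbourhood $Z=\cM(\cC)$ of $x$ and elements $h_1,h_2,\ldots\in\cC$ with $\|h_i\|\to0$, such that every analytic function $g$ on $X$ with $\sup_X|g|\le1$ can be written as
\[
g|_Z=\sum_{i\ge1}a_ih_i\qquad\text{with } a_i\in k^\circ .
\]
\end{lemma}

\begin{proof}
Take a neighbourhood $\cM(\cA)$ as in \eqref{eq chart}.
By Theorem \ref{thm sup}, there is a constant $C>0$, independent of $g$, such that the restriction of $g$ to $\cM(\cA)$ is the image of a series $\sum_Ic_IT^I$ with $|c_I|\le Cr^{-I}$ for all $I$.

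Choose $0<\theta<1$ with $|T_j(x)|<\theta r_j$ for all $j$.
The inequalities $|T_j|\le\theta r_j$ define an affinoid neighbourhood $Z\subseteq\cM(\cA)$ of $x$.
Its algebra $\cC$ is a quotient of $k\{(\theta r)^{-1}T\}$, so that $\|T^I\|\le\theta^{|I|}r^I$ for the quotient norm, where $|I|=i_1+\dots+i_N$.

Fix $\lambda\in k$ with $|\lambda|>1$, and let $\lambda_I$ be an integer power of $\lambda$ with $Cr^{-I}\le|\lambda_I|\le|\lambda|Cr^{-I}$.
The elements $h_I=\lambda_IT^I$ of $\cC$ satisfy $\|h_I\|\le|\lambda|C\theta^{|I|}$, and $g|_Z=\sum_I(c_I/\lambda_I)h_I$ with $c_I/\lambda_I\in k^\circ$.
It remains to enumerate the multi-indices.
\end{proof}

\section{Bounded sequences of vectors}\label{sec linear}

Let $e_1,\dots,e_d$ be the standard basis of $k^d$.
Denote by $\cN_d$ the set of seminorms $p$ on $k^d$ with $p(e_i)\le1$ for all $i$, endowed with the topology of pointwise convergence.
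In this section we prove:

\begin{prop}\label{prop linear}
Every bounded sequence $(v_n)$ in $k^d$ has a subsequence along which the functions $p\mapsto p(v_n)$ converge pointwise on $\cN_d$ to a continuous function.
\end{prop}

\subsection{Approximate limits}
We first record a simple criterion.

\begin{lemma}\label{lem approx}
Let $u_n$ be real functions on a topological space $Z$.
Suppose that for each $\eps>0$ there is a continuous function $u\colon Z\to\R$ with $\limsup_n|u_n(z)-u(z)|\le\eps$ for all $z\in Z$.
Then $u_n$ converges pointwise to a continuous function.
\end{lemma}

\begin{proof}
The upper and lower limits of $u_n(z)$ are finite and differ by at most $2\eps$ for every $\eps$, so they agree.
The limit is everywhere within $\eps$ of $u$, so it is a uniform limit of continuous functions.
\end{proof}

\subsection{Proof of Proposition \ref{prop linear}}
After rescaling we may assume that $v_n\in(k^\circ)^d$ for all $n$. Note that every $p\in\cN_d$ is at most $1$ on $(k^\circ)^d$.
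Fix $t\in k$ with $0<|t|<1$ and put $\eps=|t|$.
We shall find an infinite set $S\subseteq\N$ and a continuous function $u$ on $\cN_d$ such that
\begin{equation}\label{eq goal}
\limsup_{n\in S}|p(v_n)-u(p)|\le2\eps\qquad\text{for all }p\in\cN_d .
\end{equation}
This suffices: we perform this extraction successively for $t,t^2,t^3,\dots$, and apply Lemma \ref{lem approx} to the diagonal subsequence.

\medskip
\noindent\emph{Choice of $S$.}
For an infinite set $R\subseteq\N$, put
\begin{align*}
V_R&=\{v_n : n\in R\}\cup\{te_1,\dots,te_d\},\\
\Delta(R)&=\sup\{|\det(w_1,\dots,w_d)| : w_1,\dots,w_d\in V_R\}.
\end{align*}
We have $\eps^d\le\Delta(R)\le1$. The infimum of $\Delta$ is thus positive, and we may choose an infinite set $S$ such that
\[
\Delta(S)<(1+\eps)\,\Delta(R)\qquad\text{for every infinite } R\subseteq\N .
\]

\medskip
\noindent\emph{Cramer's rule.}
For each infinite $R\subseteq S$, choose $w_1,\dots,w_d\in V_R$ with $\Delta(S)<(1+\eps)|\det(w_1,\dots,w_d)|$, and set
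\[
u_R(p)=\max_{1\le i\le d}p(w_i).
\]
This is a continuous function from $\cN_d$ to $[0,1]$.
The $w_i$ form a basis of $k^d$. Since $V_R\subseteq V_S$, the coordinates of any $v=\sum_ic_iw_i$ in $V_S$ satisfy
\[
|c_i|=\frac{|\det(w_1,\dots,w_{i-1},v,w_{i+1},\dots,w_d)|}{|\det(w_1,\dots,w_d)|}
\le\frac{\Delta(S)}{|\det(w_1,\dots,w_d)|}<1+\eps .
\]
The ultrametric inequality now gives
\begin{equation}\label{eq cramer}
p(v)\le(1+\eps)\,u_R(p)\le u_R(p)+\eps\qquad\text{for all } v\in V_S,\ p\in\cN_d .
\end{equation}

\medskip
\noindent\emph{Conclusion.}
We check \eqref{eq goal} for $u=u_S$. Fix $p\in\cN_d$.
Taking $R=S$ in \eqref{eq cramer}, we get $p(v_n)\le u(p)+\eps$ for all $n\in S$.
It remains to see that the set
\[
R=\{n\in S : p(v_n)<u(p)-2\eps\}
\]
is finite. Suppose it is not. Then $u(p)>2\eps$, so that $p(te_i)\le\eps<u(p)-\eps$ for all $i$.
Hence $p(w)<u(p)-\eps$ for every $w\in V_R$, and in particular $u_R(p)+\eps<u(p)$.
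Since $u(p)=p(v)$ for some $v\in V_S$, this contradicts \eqref{eq cramer}.
\qed

\section{Montel's theorem}\label{sec montel}

\subsection{Proof of Theorem \ref{thm a}}
As $X$ is $\sigma$-compact, it is covered by the topological interiors of countably many affinoid domains given by Lemma \ref{lem cauchy}.
By a diagonal extraction, it is enough to treat the restrictions of the $f_n$ to one of them. Call it $Z$, and let $h_1,h_2,\dots$ be the associated functions.

Write $Y=\cM(\cB)$, and choose $b_1,b_2,\ldots\in\cB$ of norm at most $1$ whose linear span is dense; suitable multiples of the monomials in a presentation of $\cB$ will do.
The functions $f_n^*b_j$ are bounded by $1$ on $X$, so we may write
\[
f_n^*b_j|_Z=\sum_{i\ge1}a^{(n)}_{ij}h_i\qquad\text{with } a^{(n)}_{ij}\in k^\circ .
\]
For each $m\ge1$, the truncated matrices $v_{n,m}=(a^{(n)}_{ij})_{i,j\le m}$ form a bounded sequence in $k^{m^2}$.
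By Proposition \ref{prop linear} and a diagonal extraction, we may assume that for every $m$ the limit
\[
L_m(p)=\lim_{n\to\infty}p(v_{n,m})
\]
exists for all $p\in\cN_{m^2}$ and is continuous in $p$. No further extraction will be needed.

\medskip

We claim that for every $b\in\cB$, the functions $z\mapsto|b(f_n(z))|$ converge pointwise on $Z$ to a continuous function.

Suppose first that $b=\sum_{j\le l}c_jb_j$ with $c_j\in k$.
Multiplying $b$ by a nonzero scalar, we may assume that $|c_j|\le1$ and $|c_j|\,\|h_i\|\le1$ for all $i,j$.
For $m\ge l$ and $z\in Z$, the formula
\[
p_z\big((a_{ij})_{i,j\le m}\big)=\Big|\Big(\sum_{i\le m}\sum_{j\le l}a_{ij}\,c_j\,h_i\Big)(z)\Big|
\]
defines a seminorm $p_z\in\cN_{m^2}$.
For a fixed matrix $(a_{ij})$, the right-hand side is the absolute value of an analytic function on $Z$.
Hence $z\mapsto p_z$ is continuous, and so is $z\mapsto L_m(p_z)$.
Discarding the terms with $i>m$ in the expansion of $f_n^*b$, we find
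\[
\big|\,|b(f_n(z))|-p_z(v_{n,m})\,\big|\le\sup_{i>m}\|h_i\|\qquad\text{for all } n \text{ and all } z\in Z .
\]
Here $p_z(v_{n,m})\to L_m(p_z)$ as $n\to\infty$, and the bound tends to $0$ as $m\to\infty$.
Lemma \ref{lem approx} therefore gives the claim for $b$.

Such elements $b$ are dense in $\cB$, and $\big||b(y)|-|b'(y)|\big|\le\|b-b'\|$ for all $b'\in\cB$ and $y\in Y$.
A second application of Lemma \ref{lem approx} proves the claim in general.

\medskip

For each $z\in Z$, the function $b\mapsto\lim_n|b(f_n(z))|$ is a pointwise limit of multiplicative seminorms bounded by the norm of $\cB$.
It is thus itself such a seminorm, that is, a point $f(z)\in Y$.
By the definition of the topology of $Y$, the claim says exactly that $f_n\to f$ pointwise on $Z$ and that $f$ is continuous.
\qed

\subsection{Remarks on the proof}

\begin{remark}
The absence of boundary is used only to obtain $\|h_i\|\to0$ in Lemma \ref{lem cauchy}.
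Reducedness can be dropped from Theorem \ref{thm a}, since the closed immersion $X_{\mathrm{red}}\to X$ is a homeomorphism and $X_{\mathrm{red}}$ is again good and boundaryless.
\end{remark}

\begin{remark}\label{rem seq}
We recover Poineau's result \cite{Poineau} that an affinoid space $Y$ is sequentially compact.
Given points $y_n\in Y$, choose a complete extension $K/k$ containing all the completed residue fields $\cH(y_n)$.
Each $y_n$ then lifts to a $K$-analytic map $\cM(K)\to Y_K$. It remains to apply Theorem \ref{thm a} over $K$ and to project to $Y$.
The stronger Fr\'echet--Urysohn property of \cite{Poineau} is neither used nor reproved here.
\end{remark}

\section{Pointwise limits of analytic maps}\label{sec limits}

\subsection{Base change and ultrapowers}\label{sec ultrapowers}
Let $K/k$ be a complete extension and let $z$ be a point of an affinoid domain $\cM(\cC)$ of $X$.
If the tensor norm on $\cH(z)\hot K$ is multiplicative, its pull-back by $\cC\hot K\to\cH(z)\hot K$ is a point of $X_K$ above $z$. This point is denoted by $\sigma_{K/k}(z)$.

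Fix a nonprincipal ultrafilter $\omega$ on $\N$.
For a Banach $k$-algebra $\cC$, let $\cC^\omega$ be the quotient of the Banach algebra of bounded sequences $(c_n)$ in $\cC$ by the closed ideal of those with $\lim_\omega\|c_n\|=0$.
The class $[c_n]$ of a sequence has quotient norm $\lim_\omega\|c_n\|$.
If $\cC$ is a complete valued field, then so is $\cC^\omega$. From now on we set $K=k^\omega$.

For valued fields, the next lemma is the embedding used in \cite{BY}.

\begin{lemma}\label{lem isometry}
For every Banach $k$-algebra $\cC$, the homomorphism
\[
\iota\colon\cC\hot K\to\cC^\omega,\qquad c\otimes[a_n]\mapsto[a_nc],
\]
is isometric. It is functorial in $\cC$.
\end{lemma}

\begin{proof}
Functoriality and the inequality $\|\iota(g)\|\le\|g\|$ follow from the definitions.
For the reverse inequality we may assume by density that $g\in E\otimes_kK$, where $E\subseteq\cC$ is a finite dimensional subspace.
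Let $\alpha>1$. By \cite[Proposition 2.6.2/3]{BGR}, the space $E$ has a basis $(c_i)$ such that $\max_i|a_i|\,\|c_i\|\le\alpha\|\sum_ia_ic_i\|$ for all $a_i\in k$.
Writing $g=\sum_ic_i\otimes[a^{(n)}_i]$, we get
\[
\|g\|\le\lim_\omega\max_i|a^{(n)}_i|\,\|c_i\|\le\alpha\lim_\omega\Big\|\sum_ia^{(n)}_ic_i\Big\|=\alpha\,\|\iota(g)\| .
\]
We conclude by letting $\alpha$ tend to $1$.
\end{proof}

In particular $\cH(z)\hot K$ embeds isometrically in the valued field $\cH(z)^\omega$. Its norm is thus multiplicative, and $\sigma_{K/k}$ is defined on all of $X$.

\subsection{Proof of Theorem \ref{thm b}}
Write $Y=\cM(\cB)$, and let $Z=\cM(\cC)$ and $(h_i)$ be as in Lemma \ref{lem cauchy}.
For $b\in\cB$ with $\|b\|\le1$, we have $f_n^*b|_Z=\sum_ia^{(n)}_ih_i$ with $a^{(n)}_i\in k^\circ$.
These series have norm at most $\sup_i\|h_i\|$ and converge uniformly in $n$.
Hence $b\mapsto[f_n^*b|_Z]$ is a bounded homomorphism $\cB\to\cC^\omega$, and for $\|b\|\le1$ we have
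\[
[f_n^*b|_Z]=\iota\Big(\sum_ih_i\otimes[a^{(n)}_i]\Big).
\]
By Lemma \ref{lem isometry}, there is thus a bounded homomorphism of $k$-algebras $\psi\colon\cB\to\cC\hot K$ with $\iota(\psi(b))=[f_n^*b|_Z]$ for all $b\in\cB$.
It defines a $K$-analytic map $F_Z\colon Z_K\to Y_K$.

Let $z\in Z$. By functoriality, $\iota$ sends the image of $\psi(b)$ in $\cH(z)\hot K$ to $[(f_n^*b)(z)]\in\cH(z)^\omega$.
Since $\iota$ is isometric,
\[
|\psi(b)(\sigma_{K/k}(z))|=\lim_\omega|b(f_n(z))|=|b(f(z))|\qquad\text{for all } b\in\cB .
\]
This means that $f|_Z=\pi_{K/k}\circ F_Z\circ\sigma_{K/k}$.

Finally, let $V\subseteq Z$ be an affinoid domain.
The restriction of $\psi(b)$ to $V_K$ is the only function whose image under $\iota$ is $[f_n^*b|_V]$, so it does not depend on $Z$.
The maps $F_Z$ therefore agree on overlaps.
As the topological interiors of the domains $Z_K$ cover $X_K$, these maps glue to the required map $F\colon X_K\to Y_K$.
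\qed

\begin{thebibliography}{BGR84}

\bibitem[Ber90]{Berk}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Mathematical Surveys and Monographs, vol.~33, American Mathematical Society, 1990.

\bibitem[Ber93]{Berk2}
V.~G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{78} (1993), 5--161.

\bibitem[BGR84]{BGR}
S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren der mathematischen Wissenschaften, vol.~261, Springer, 1984.

\bibitem[BY15]{BY}
I.~Ben Yaacov, \emph{Tensor products of valued fields}, Bull. Lond. Math. Soc. \textbf{47} (2015), 42--46, arXiv:1302.1381.

\bibitem[Fav15]{Favre}
C.~Favre, \emph{Countability properties of some Berkovich spaces}, Berkovich spaces and applications, Lecture Notes in Math., vol.~2119, Springer, 2015, arXiv:1103.6233.

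\bibitem[FG26]{FG}
C.~Favre and C.~Gong, \emph{Generalized rescaling limits of a sequence of rational maps}, preprint (2026), arXiv:2605.10131.

\bibitem[FKT12]{FKT}
C.~Favre, J.~Kiwi, and E.~Trucco, \emph{A non-Archimedean Montel's theorem}, Compos. Math. \textbf{148} (2012), 966--990, arXiv:1105.0746.

\bibitem[Hsi00]{Hs}
L.-C. Hsia, \emph{Closure of periodic points over a non-Archimedean field}, J. London Math. Soc. (2) \textbf{62} (2000), 685--700.

\bibitem[Kie67]{Kiehl}
R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967), 191--214.

\bibitem[LT77]{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem[Mon07]{Montel}
P.~Montel, \emph{Sur les suites infinies de fonctions}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{24} (1907), 233--334.

\bibitem[PGS10]{PS}
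C.~Perez-Garcia and W.~H. Schikhof, \emph{Locally convex spaces over non-Archimedean valued fields}, Cambridge Studies in Advanced Mathematics, vol.~119, Cambridge University Press, 2010.

\bibitem[Poi13]{Poineau}
J.~Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France \textbf{141} (2013), 267--297, arXiv:1105.0250.

\bibitem[RV21]{RV}
R.~Rodr\'iguez V\'azquez, \emph{Non-Archimedean normal families}, Ann. Inst. Fourier (Grenoble) \textbf{71} (2021), no.~4, 1677--1732, arXiv:1607.05976.

\end{thebibliography}

\end{document}
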